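\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Evolutionarily Stable Strategies in the Quantum Hawk-Dove Game with Unrestricted Local Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Nash equilibria and all evolutionarily stable strategies (ESS) of the quantum Hawk-Dove game when the initial state is any pure state, of any finite Schmidt rank $n$, and every local quantum operation is allowed. In the symmetric game any entanglement destabilizes the classical mixed ESS, but other ESS always exist. They are all pure if $n$ is even and all mixed if $n$ is odd. For a symmetric state vector with distinct Schmidt coefficients $\lambda_1>\dots>\lambda_n$, $n\ge2$, there are exactly $n!/\lfloor n/2\rfloor!$ ESS, given by signed pairings of the Schmidt vectors. The $2^{\lfloor n/2\rfloor}$ that pair consecutive vectors are the only ones with the largest invasion barrier, $1/2$, and the only ones that are asymptotically stable under best response dynamics. They reduce the probability of a fight by the factor $1-2(\lambda_1\lambda_2+\lambda_3\lambda_4+\cdots)$. The asymmetric game is solved as well. In every $2\times2$ game with two strict equilibria, the equilibrium outcomes obtainable from pure states are exactly the mixtures of classical Nash outcomes.
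\end{abstract}

\section{Introduction}

Evolutionarily stable strategies (ESS) were introduced by Maynard Smith and Price \cite{price} to explain why animal contests seldom escalate. A strategy is an ESS if a population using it does better than any sufficiently rare mutant. The standard illustration is the Hawk-Dove game. When injury is costly and the contestants are alike, its only ESS is mixed, and part of the value of the resource is wasted in fights. When they occupy recognizable roles, the stable outcome is a convention in which one of them gives way \cite{parker,selten}. Stability is always relative to the mutants that are admitted, and this matters especially in quantum games.

Quantum strategies were brought into game theory by Meyer \cite{meyer} and by Eisert, Wilkens and Lewenstein \cite{eisert}. Marinatto and Weber \cite{marin} gave a scheme in which the players act locally on a shared state that is then measured, and Iqbal and Toor \cite{ai} began the study of ESS in quantum games. Nawaz and Toor \cite{nawaz} treated the Hawk-Dove game with a general pure state of two qubits, each player mixing the identity and a flip. For one numerical payoff matrix they exhibited states with pure or mixed ESS in the symmetric game, and with pure ESS in the asymmetric game. Hanauske et al.\ \cite{hanauske} and Lindsell and Wiesner \cite{lindsell} found new ESS for restricted sets of unitaries in the scheme of \cite{eisert}, above a threshold of entanglement. The latter authors asked what happens without the restriction. This is a serious question, since Benjamin and Hayden \cite{benjamin} showed that an equilibrium may disappear when further operations are allowed.

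Recently Iqbal and Abbott \cite{abbott} studied evolutionary stability against all of $SU(2)$, for two-qubit coordination games whose payoff depends only on whether the players agree. They obtained an ESS after identifying payoff-equivalent unitaries, and showed that this strategy ceases to be an equilibrium under small perturbations of the payoffs. Nash equilibria under arbitrary local operations were studied by Zhang \cite{zhang} and Deckelbaum \cite{deck}. Wei and Zhang \cite{wei} gave a test for whether a given state and measurement form an equilibrium, and asked whether it simplifies for pure states. Deckelbaum found a correlated equilibrium of a $2\times2$ game that no pure state can implement. The use of entanglement to coordinate actions is discussed in \cite{huberman}, and the Schmidt decomposition is applied to two-qubit games in \cite{ichikawa}. None of these works classifies the ESS for a general pure state.

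In this paper we give that classification for the Hawk-Dove game, in the scheme of \cite{marin,nawaz} with the restriction on operations removed. It holds for all payoffs with costly injury and for all pure states in finite dimension. The main step is to show that every equilibrium splits into blocks containing one or two Schmidt vectors. From this we obtain every ESS in closed form, its payoff, and a uniform invasion barrier, and we identify the ESS with the largest barrier. None of the five ESS exhibited in \cite{nawaz} remains even a Nash equilibrium. Their conclusion that entanglement can produce a pure ESS nevertheless holds in a stronger form: every entangled two-qubit state that gives a symmetric game has a pure ESS against all quantum mutants. The same method extends Deckelbaum's example to a complete description of the outcomes in all $2\times2$ games with two strict equilibria.

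Section 2 fixes the notions of stability and Section 3 recalls the classical game. The results are derived in Section 4 and summarized in Section 5.

\section{Evolutionarily Stable Strategies}

Let the strategies form a compact convex set, and let the payoff $\$(X,Y)$ to $X$ against $Y$ be affine in each argument. A group of different mutants can then be replaced by its average. A resident $X$ resists a fraction $\epsilon$ of mutants $Y$ if
\begin{equation}
\$[X,(1-\epsilon)X+\epsilon Y]>\$[Y,(1-\epsilon)X+\epsilon Y]. \label{resist}
\end{equation}
It is an ESS if, for each $Y\ne X$, this holds for all sufficiently small $\epsilon>0$. Every ESS is a symmetric Nash equilibrium (NE). The \emph{invasion barrier} $\epsilon_0(X)$ is the supremum of those $\eta\in[0,1]$ for which (\ref{resist}) holds for all $Y\neq X$ and all $0<\epsilon<\eta$. With infinitely many pure strategies an ESS need not have a positive barrier \cite{vickers}, so this has to be proved separately. In an asymmetric game an ESS means, as in \cite{selten,nawaz}, a strict NE.

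We also use the best response dynamics \cite{gilboa},
\begin{equation}
\dot X\in \mathrm{BR}(X)-X, \label{br}
\end{equation}
where $\mathrm{BR}(X)$ is the set of best replies to $X$. In an asymmetric game each population moves in this way towards a best reply to the other. Solutions exist from every initial point, because $\mathrm{BR}$ is upper semicontinuous with nonempty compact convex values.

\section{Classical Hawk-Dove Game}

Let $v$ be the value of the resource, $c$ the cost of injury and $d$ the cost of display, with $c>v>0$ and $d\ge0$. The payoffs to the row player are
\begin{equation}
\begin{array}{c|cc}
 & H & D\\ \hline
H & (v-c)/2 & v\\
D & 0 & v/2-d
\end{array}
\end{equation}
Define
\begin{equation}
h=\frac{v+2d}{c+2d}\in(0,1),\qquad \gamma=\frac c2+d,\qquad \$_0=(1-h)\Big(\frac v2-d\Big)<\frac v2 .
\end{equation}
A player who chooses $H$ with probability $x$, against an opponent who does so with probability $y$, receives
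\begin{equation}
\$_0-v(y-h)-\gamma(x-h)(y-h). \label{classical}
\end{equation}
The unique ESS is $x=h$, with payoff $\$_0$. We denote its distribution on the four outcomes by $\pi_0$. The other two NE are the outcomes $HD$ and $DH$, whose distributions we denote by $\pi_A$ and $\pi_B$. Throughout we put
\[
m=h(1-h),\qquad g=1-2h .
\]
The example of \cite{nawaz} is $v=50$, $c=100$, $d=10$, for which $h=7/12$ and $\$_0=25/4$.

\section{Quantum Hawk-Dove Game}

Alice and Bob share a pure state $\psi$ of two finite-dimensional systems. Each performs any local operation, possibly with ancillas, and announces $H$ or $D$. Alice's procedure is described by the measurement operator $E$ of the outcome $H$, with $0\le E\le1$, and every such operator can be realized. Bob's is described by an operator $F$. The tactics of \cite{nawaz} are the operators $x|H\rangle\langle H|+(1-x)|D\rangle\langle D|$ with $0\le x\le1$.

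Only the compression of $E$ to the support of Alice's reduced state affects the outcome. We therefore take the two supports as the players' Hilbert spaces, and count procedures with the same $E$ as one strategy. Such an identification is needed because exact duplicates rule out any ESS \cite{abbott}. The extreme strategies, which are the projectors, are called \emph{pure}, and all others are \emph{mixed}.

Write the Schmidt decomposition as
\begin{equation}
\psi=\sum_{j=1}^n\lambda_j\,e_j\otimes e_j',\qquad \lambda_1\ge\dots\ge\lambda_n>0,\qquad \sum_j\lambda_j^2=1 . \label{schmidt}
\end{equation}
On Alice's space $\HH$ define $Se_j=\lambda_je_j$, and let $\Theta$ be the antiunitary map with $\Theta e_j=e_j'$. The expansion (\ref{schmidt}) holds for every orthonormal eigenbasis of $S$, provided $e'$ stands for $\Theta e$. We describe strategies by
\[
X=E-h,\qquad Y=F-h,\qquad Z=\Theta^{-1}Y\Theta ,
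\]
so that $X$ and $Z$ are operators on $\HH$ lying between $-h$ and $1-h$. By (\ref{classical}),
\begin{align}
\$_A&=\$_0-v\langle 1\otimes Y\rangle-\gamma B(X,Y), \qquad
\$_B=\$_0-v\langle X\otimes 1\rangle-\gamma B(X,Y), \label{pay}\\
B(X,Y)&=\langle\psi|X\otimes Y|\psi\rangle=\Tr(XSZS). \label{B}
\end{align}
Thus each player tries to minimize $B$.

\paragraph{Best replies.}
Put $G=SZS$. Evaluating $\Tr(XG)$ in an eigenbasis of $G$ shows that $X$ is a best reply exactly when
\begin{equation}
X=1-h\ \text{ where } G<0,\qquad X=-h\ \text{ where } G>0, \label{best}
\end{equation}
with no condition on $\ker G$. Here we use that a unit vector on which $E$ has expectation $0$ or $1$ is an eigenvector of $E$. This is the two-outcome form of the test in \cite{wei}. It implies that $X$ commutes with $G$, that $XG\le0$, and that $\ker XG=\ker G$. The same statements hold for $Z$ and $SXS$.

\paragraph{A conserved decomposition.}
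Suppose that $(X,Y)$ is an NE. Then
\[
N=XSZS=SZSX,\qquad N'=ZSXS=SXSZ
\]
are Hermitian, and $NS=SN'$. Taking the adjoint gives $SN=N'S$, and hence
\[
NS^2=SN'S=S^2N .
\]
So $N$ commutes with $S$, and consequently $N'=N$. Since $X$ commutes with $N$ and $Z$ with $N'$, every eigenspace of $N$ is invariant under $S$, $X$ and $Z$.

The kernel $\HH_0$ of $N$ equals both $\ker SZS$ and $\ker SXS$. As $S$ is invertible, $X=Z=0$ on $\HH_0$.

Any other eigenvalue of $N$ can be written as $-m\kappa$ with $\kappa>0$. On its eigenspace $G$ is invertible, so $X$ has only the eigenvalues $1-h$ and $-h$. Therefore $X^2=gX+m$ and $X^{-1}=(X-g)/m$, and likewise for $Z$. The equations $N=N'=-m\kappa$ become
\begin{equation}
SZS=-\kappa(X-g),\qquad SXS=-\kappa(Z-g). \label{key}
\end{equation}

\paragraph{The blocks.}
On this eigenspace put $A=(X+Z)/2$ and $T=(X-Z)/2$. Equations (\ref{key}) are equivalent to $SAS+\kappa A=\kappa g$ and $STS=\kappa T$. The first of these is solved entry by entry in an eigenbasis of $S$. Averaging the quadratic equations for $X$ and $Z$ gives $A^2+T^2=gA+m$. Thus
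\begin{equation}
A=\kappa g\,(S^2+\kappa)^{-1},\qquad STS=\kappa T,\qquad T^2=(h+A)(1-h-A). \label{AT}
\end{equation}
Take a unit vector $e$ in the eigenspace with $Se=se$. Put $t=\kappa/s$ and define $\alpha,\beta>0$ by
\begin{equation}
\alpha^2=\frac{hs+(1-h)t}{s+t},\qquad \beta^2=1-\alpha^2=\frac{(1-h)s+ht}{s+t}. \label{ab}
\end{equation}
By (\ref{AT}) we have $(h+A)e=\alpha^2e$, $T^2e=\alpha^2\beta^2e$ and $STe=t\,Te$. Hence
\begin{equation}
f=-\frac{i\,Te}{\alpha\beta} \label{f}
\end{equation}
is a unit vector with $Sf=tf$, $(h+A)f=\beta^2f$ and $Tf=-i\alpha\beta e$.

If $s\ne t$, then $f\perp e$. On the span of $e$ and $f$, the operator $E=h+A+T$ projects onto $\alpha e+i\beta f$, and $h+Z=h+A-T$ projects onto $\alpha e-i\beta f$. If $s=t$, then $T$ preserves the eigenspace of $S$ containing $e$, and we may choose $e$ with $Te=\pm e/2$. Then $e$ is an eigenvector of both $E$ and $h+Z$, with eigenvalue $1$ for one and $0$ for the other.

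In either case we remove the subspace just found and repeat on its orthogonal complement, which is invariant under $S$, $A$ and $T$. We obtain an orthonormal eigenbasis of $S$ divided into blocks of three types:
\begin{itemize}
\item[(M)] a \emph{mixed block}: one vector $e$, with $Ee=he$ and $Fe'=he'$;
\item[(R)] a \emph{role block}: one vector $e$, with either $Ee=e$, $Fe'=0$ or $Ee=0$, $Fe'=e'$;
\item[(P)] a \emph{pair block}: two vectors $e,f$ with Schmidt coefficients $s,t$, on which $E$ projects onto $p=\alpha e+i\beta f$, while $F$ acts on the span of $e',f'$ as the projector onto $p'=\alpha e'+i\beta f'$.
\end{itemize}

Conversely, a pair block satisfies (\ref{AT}), and hence (\ref{key}), with $\kappa=st$. This includes the case $s=t$. A role block with coefficient $s$ satisfies (\ref{key}) with $\kappa=s^2$. On either kind of block,
\begin{equation}
G=-h\kappa\ \text{ on the range of }E,\qquad G=(1-h)\kappa\ \text{ on the kernel of }E, \label{G}
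\end{equation}
and $G=0$ on a mixed block. So (\ref{best}) holds for Alice, and in the same way for Bob.

\paragraph{The outcome.}
In a pair block put $q=\beta e-i\alpha f$, $q'=\beta e'-i\alpha f'$, $\delta=s-t$ and $r=(s+t)\alpha\beta$. From (\ref{ab}),
\[
s\alpha^2-t\beta^2=h\delta,\qquad s\beta^2-t\alpha^2=(1-h)\delta,\qquad r^2=\kappa+m\delta^2 .
\]
The part $s\,e\otimes e'+t\,f\otimes f'$ of $\psi$ therefore has, in the bases $(p,q)$ and $(p',q')$, the coefficient matrix
\begin{equation}
\sigma=\begin{pmatrix}h\delta&r\\ r&(1-h)\delta\end{pmatrix}. \label{sigma}
\end{equation}
Squaring the entries shows that the block contributes $\delta^2\pi_0+st(\pi_A+\pi_B)$ to the outcome distribution. A mixed block contributes $s^2\pi_0$, and a role block contributes $s^2\pi_A$ or $s^2\pi_B$. The mean of $(x-h)(y-h)$ is $0$ under $\pi_0$ and $-m$ under $\pi_A$ and $\pi_B$. We have proved the following.

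\begin{result}\label{r1}
For any pure state, $(E,F)$ is an NE if and only if it is a direct sum of blocks (M), (R) and (P) in some Schmidt basis. Its outcome distribution is
\begin{equation}
\pi=(1-K)\pi_0+K_A\pi_A+K_B\pi_B,\qquad K=K_A+K_B , \label{outcome}
\end{equation}
where $K_A$ (respectively $K_B$) is the sum of $st$ over the pair blocks, plus the sum of $s^2$ over the role blocks in which Alice (respectively Bob) plays Hawk. Moreover $B(X,Y)=-mK$.
\end{result}

\subsection{Symmetric case}

Let the two systems be of the same kind. The game is symmetric if $\$_A(X,Y)=\$_B(Y,X)$ for all $X,Y$. By (\ref{pay}), first with $X=0$ and then in general, this means that $|\psi\rangle\langle\psi|$ is invariant under exchange of the systems. So exchange multiplies $\psi$ by a sign $\tau$. We call $\psi$ \emph{bosonic} if $\tau=1$ and \emph{fermionic} if $\tau=-1$.

The two reduced states now coincide, so $\Theta$ maps $\HH$ to itself and commutes with $S$. Comparing $\psi=\tau\sum\lambda_je_j'\otimes e_j$ with $\psi=\sum\lambda_je_j'\otimes\Theta e_j'$ gives $\Theta^2=\tau$. This is the content of the Takagi and Youla normal forms \cite{horn}. Write $\tilde X=\Theta^{-1}X\Theta$. At a symmetric NE we have $Z=\tilde X$, and $\Theta$ interchanges $X$ and $Z$. It therefore commutes with $N=N'$ and anticommutes with $T$. Also $K_A=K_B$, so the payoff is
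\begin{equation}
\$=(1-K)\,\$_0+K\,\frac v2 . \label{sympay}
\end{equation}

Let $X+\Delta$ be a mutant. By (\ref{pay}), inequality (\ref{resist}) reads
\begin{equation}
\varphi(\epsilon):=B(\Delta,X)+\epsilon B(\Delta,\Delta)>0 . \label{phi}
\end{equation}

Suppose first that $X$ is a symmetric NE with $\dim\HH_0\ge2$. Then there is a small $\Delta\neq0$, supported on $\HH_0$, with $\tilde\Delta=-\Delta$. For $\tau=1$ take a multiple of $i(|f\rangle\langle e|-|e\rangle\langle f|)$, where $e,f\in\HH_0$ are orthonormal and fixed by $\Theta$. For $\tau=-1$ every $e$ is orthogonal to $\Theta e$, and we take a multiple of $|e\rangle\langle e|-|\Theta e\rangle\langle\Theta e|$. This mutant is allowed because $X=0$ on $\HH_0$. It has $B(\Delta,X)=0$ and $B(\Delta,\Delta)=-\Tr(\Delta S\Delta S)<0$, so it does strictly better than the resident for every $\epsilon>0$.

Suppose next that $\dim\HH_0\le1$, and let $E'=E+\Delta$ be any mutant. If $u$ is an eigenvector of $G$ with positive eigenvalue, then $Eu=0$, and $E'^2\le E'$ gives $\langle u|\Delta^2|u\rangle\le\langle u|\Delta|u\rangle$. If the eigenvalue is negative, the same argument applied to $1-E'$ gives $\langle u|\Delta^2|u\rangle\le-\langle u|\Delta|u\rangle$. Hence
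\[
B(\Delta,X)=\Tr(\Delta G)\ge\Tr(|G|\Delta^2).
\]
By (\ref{G}), $|G|\ge w:=\min(h,1-h)\lambda_n^2$ on $\HH_0^\perp$. Let $\Delta_0$ be the compression of $\Delta$ to $\HH_0$, and put $\Delta_1=\Delta-\Delta_0$. In the Hilbert-Schmidt norm, $\Tr(|G|\Delta^2)\ge w\|\Delta_1\|^2/2$ and $|B(\Delta_1,\Delta_1)|\le\lambda_1^2\|\Delta_1\|^2$. Since $\HH_0$ is invariant under $S$ and $\Theta$, we have $B(\Delta_0,\Delta_1)=0$. Since it has dimension at most one, $B(\Delta_0,\Delta_0)\ge\lambda_n^2\|\Delta_0\|^2$. Therefore
\[
\varphi(\epsilon)\ge\Big(\frac w2-\epsilon\lambda_1^2\Big)\|\Delta_1\|^2+\epsilon\lambda_n^2\|\Delta_0\|^2 ,
\]
which is positive for all $\Delta\neq0$ when $0<\epsilon<w/(2\lambda_1^2)$.

The size of the barrier is related to the potential $V(X)=B(X,X)$. We have
\begin{equation}
V(X+\epsilon\Delta)-V(X)=2\epsilon\,\varphi(\epsilon/2). \label{V}
\end{equation}
At a local minimum of $V$ this forces $B(\Delta,X)\ge0$, so $X$ is an NE. It also excludes the mutant found above for $\dim\HH_0\ge2$. Thus every local minimum of $V$ is an ESS, and ESS exist by compactness.

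If $X$ is a global minimum, then for each mutant the affine function $\varphi$ is nonnegative at $0$ and at $1/2$, and is not identically zero. So $\epsilon_0(X)\ge1/2$. Conversely, $\epsilon_0(X)\ge1/2$ gives $\varphi(1/2)\ge0$ for every mutant, and then $X$ is a global minimum by (\ref{V}). Finally, for $n\ge2$ an ESS has $\HH_0\ne\HH$, so $T\neq0$ and $\tilde X\ne X$. As $V(\tilde X)=V(X)$, the mutant $\tilde X$ has $\varphi(1/2)=0$. This gives the second result.

\begin{result}\label{r2}
The symmetric game always has an ESS. A symmetric NE is an ESS if and only if it has at most one mixed block, and then
\[
\epsilon_0(X)\ge\min(h,1-h)\,\frac{\lambda_n^2}{2\lambda_1^2}.
\]
If $\psi$ is entangled, the classical strategy $E=h$ is not an ESS, and every ESS has $\epsilon_0(X)\le1/2$, with equality exactly at the global minima of $V$.
\end{result}

It remains to list the ESS and to find the minima.

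\subsubsection{Case 1: all ESS of a bosonic state}

Let $\Theta^2=1$, and call a vector \emph{real} if $\Theta$ fixes it. A subspace invariant under $S$ and $\Theta$ has a real orthonormal eigenbasis of $S$. In the construction of the blocks we can therefore take $e$ real. Since $\Theta T=-T\Theta$, the vector $f$ of (\ref{f}) is also real. Moreover
\[
\langle e|Te\rangle=\langle\Theta Te|\Theta e\rangle=-\langle Te|e\rangle ,
\]
and this number is real, so it vanishes. Thus $f\perp e$ even when $s=t$. We obtain a pair block in every case, and its complement is again invariant under $\Theta$. Conversely, mixed and pair blocks built on a real basis have $E=F$.

Replacing $(e,f)$ by $(f,-e)$ does not change a pair block, so we may assume $s\ge t$. If the Schmidt coefficients are distinct, the real basis is unique up to signs. An NE with $k$ pairs is then a choice of $k$ disjoint pairs of indices, with a sign in $\alpha e\pm i\beta f$ for each. Different choices give different operators, and there are $n!/(k!\,(n-2k)!)$ of them. With Result \ref{r2} this proves:

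\begin{result}\label{r3}
For a bosonic state, the symmetric NE are obtained by choosing a real Schmidt basis, grouping some of its vectors into pair blocks, and leaving the rest as mixed blocks. The ESS are those with $\lfloor n/2\rfloor$ pairs. They are all pure if $n$ is even and all mixed if $n$ is odd. Their payoff is (\ref{sympay}) with $K=2\sum_{\rm pairs}st$. If the Schmidt coefficients are distinct, there are exactly $n!/\lfloor n/2\rfloor!$ ESS.
\end{result}

\subsubsection{Case 2: selection among the ESS of a bosonic state}

Let $X$ be a local minimum of $V$, and hence an ESS. If $n$ is odd, adjoin one real basis vector with Schmidt coefficient $0$, and combine it with the mixed block to form a pair block with $t=0$. This block has $\alpha^2=h$, so its compression to $\HH$ is the original mixed block. Compression to $\HH$ is continuous, sends strategies to strategies and preserves $V$. The extended strategy is therefore still a local minimum. Formulas (\ref{G}) and (\ref{sigma}) remain valid for the new block, with $\kappa=0$.

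Take two pair blocks, labelled $1$ and $2$, with $s_1\ge t_1$ and $s_2\ge t_2$. Change the strategy by replacing
\[
p_1\ \to\ p_1\cos x+i\,q_2\sin x,\qquad p_2\ \to\ p_2\cos y+i\,q_1\sin y .
\]
The new vectors are orthonormal, so they define a mutant $X+\Delta$. By (\ref{G}),
\[
B(\Delta,X)=[h\kappa_1+(1-h)\kappa_2]\sin^2x+[h\kappa_2+(1-h)\kappa_1]\sin^2y .
\]
In the basis $(p_1,q_1,p_2,q_2)$ the coefficient matrix of $\psi$ is $\sigma=\sigma_1\oplus\sigma_2$, and $B(\Delta,\Delta)=\Tr(\Delta\sigma\Delta^{\mathsf T}\sigma)$. To first order,
\[
\Delta=\begin{pmatrix}0&iC\\-iC^{\mathsf T}&0\end{pmatrix},\qquad C=\begin{pmatrix}0&-x\\ y&0\end{pmatrix}.
\]
Hence, to second order,
\[
B(\Delta,\Delta)=-2\Tr(C\sigma_2C^{\mathsf T}\sigma_1)=-2m\delta_1\delta_2(x^2+y^2)+4r_1r_2xy .
\]
The second-order part of $[V(X+\Delta)-V(X)]/2$ is thus the quadratic form in $(x,y)$ with matrix
\[
\begin{pmatrix}h\kappa_1+(1-h)\kappa_2-m\delta_1\delta_2&r_1r_2\\ r_1r_2&h\kappa_2+(1-h)\kappa_1-m\delta_1\delta_2\end{pmatrix}.
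\]
Using $r_a^2=\kappa_a+m\delta_a^2$, $\kappa_a=s_at_a$ and $\delta_a=s_a-t_a$, its determinant is
\begin{align}
&m\big[(\kappa_1-\kappa_2)^2-(\delta_1+\delta_2)(\kappa_1\delta_2+\kappa_2\delta_1)\big]\notag\\
&\qquad=m\,(s_1-t_2)(t_1-s_2)(s_1+s_2)(t_1+t_2). \label{det}
\end{align}
At a local minimum this cannot be negative. The last two factors are positive, so either $t_1\ge s_2$ or $t_2\ge s_1$.

This holds for every two blocks. The pairs therefore have the coefficients $(\lambda_1,\lambda_2),(\lambda_3,\lambda_4),\dots$, and for odd $n$ the mixed block has the coefficient $\lambda_n$. We call such an ESS \emph{consecutive}. All consecutive ESS have the same value $V=-mK^*$, where
\begin{equation}
K^*=2\sum_{j=1}^{\lfloor n/2\rfloor}\lambda_{2j-1}\lambda_{2j}. \label{Kstar}
\end{equation}
A global minimum exists and is a local minimum, so it has this value. Thus the local minima, the global minima and the consecutive ESS are the same strategies. The same sum over consecutive Schmidt coefficients occurs in the Bell violation of Gisin and Peres \cite{gisin}. Since $(s-t)^2\le s^2-t^2$ for $s\ge t$, we have
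\[
1-K^*\le\lambda_1^2-\lambda_2^2+\lambda_3^2-\dots\le\lambda_1^2 .
\]

Now let the Schmidt coefficients be distinct, and apply the usual Lyapunov argument for games with a potential \cite{hofbauer}. Along a solution of (\ref{br}), for almost all times,
\[
\dot V=-2\Gamma(X),\qquad \Gamma(X)=B(X,X)-\min_YB(Y,X)\ge0 .
\]
The function $\Gamma$ is Lipschitz and vanishes exactly at the symmetric NE. Solutions are Lipschitz and $V$ is bounded, so $\Gamma\to0$. As there are finitely many symmetric NE, every solution converges to one of them.

A consecutive ESS is an isolated NE and a strict local minimum of $V$. It has arbitrarily small forward invariant neighbourhoods, bounded by level sets of $V$ and containing no other NE, so it is asymptotically stable. Any other NE has points of smaller $V$ arbitrarily close to it, and solutions starting at these points cannot converge to it. We conclude:

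\begin{result}\label{r4}
For an entangled bosonic state the following are equivalent: $X$ is a consecutive ESS; $X$ is a local minimum of $V$; $X$ has the largest possible invasion barrier, $1/2$. These strategies have the highest payoff of all symmetric NE,
\[
\$=\$_0+K^*\Big(\frac v2-\$_0\Big),
\]
and under them a fight has probability $h^2(1-K^*)\le h^2\lambda_1^2$. If the Schmidt coefficients are distinct, there are $2^{\lfloor n/2\rfloor}$ of them. In that case every best response trajectory converges to a symmetric NE, and the consecutive ESS are the only asymptotically stable points.
\end{result}

For two qubits in the state $s|HH\rangle+t|DD\rangle$ with $s>t>0$, there are exactly two ESS. In each, one plays Hawk on the outcome $\alpha|H\rangle\pm i\beta|D\rangle$, with a fixed sign, and Dove on the orthogonal outcome. Here $K^*=2st$ is the concurrence, so there is no threshold of entanglement.

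Consider the payoffs of \cite{nawaz}, where (\ref{sympay}) becomes $\$=(25+75K)/4$. By (\ref{outcome}), every NE satisfies $25\pi(HH)=49\pi(DD)$. The four pure ESS exhibited in \cite{nawaz} have $\pi(HH)/\pi(DD)$ equal to $4$ or $1/2$, so they are not NE of the unrestricted game. The mixed ESS found there has $E=\operatorname{diag}(7/12,5/12)$ on an entangled state. It is not an NE either, because Result \ref{r1} allows only the eigenvalues $0$, $h$ and $1$. The first state considered there,
\[
\tfrac14|HH\rangle+\tfrac12|DD\rangle+\sqrt{\tfrac{11}{32}}\,\big(|HD\rangle+|DH\rangle\big),
\]
has $K^*=7/16$. It therefore has exactly two ESS against all quantum mutants, both pure and with payoff $925/64$.

For a bosonic state with coefficients $(4,3,2,1)/\sqrt{30}$ there are $25$ symmetric NE, of which $12$ are ESS. These fall into three groups of four, with payoffs $23.75$, $20$ and $18.75$. Only the first group is asymptotically stable.

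\subsubsection{Case 3: fermionic states}

Let $\Theta^2=-1$. The construction leading to Result \ref{r1} produces pair blocks only with $s\ne t$. Since $\Theta$ commutes with $S$ and $\Theta e\perp e$ for every $e$, each block $L$ that it produces is orthogonal to $\Theta L$. The subspace $\Theta L$ is also invariant under $S$, $X$ and $Z$, so the blocks can be removed two at a time. This gives an $S$-invariant orthogonal splitting
\begin{equation}
\HH=\HH_+\oplus\Theta\HH_+,\qquad X=X_+\oplus\Theta Z_+\Theta^{-1}, \label{split}
\end{equation}
where the restrictions $(X_+,Z_+)$ of $(X,Z)$ to $\HH_+$ form a sum of blocks.

Conversely, for any such splitting and any $X_+,Z_+$ between $-h$ and $1-h$, the strategy (\ref{split}) satisfies
\[
\tilde X=Z_+\oplus\Theta X_+\Theta^{-1},\qquad V(X)=2\Tr(X_+SZ_+S).
\]
If $(X_+,Z_+)$ is a sum of blocks, then (\ref{key}) holds on each role or pair block and on its image under $\Theta$, and $X$ is a symmetric NE. Mixed blocks occur in pairs, so by Result \ref{r2} an ESS has none.

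To find the minima of $V$ we may vary $X_+$ and $Z_+$ independently. In a pair block make the changes
\[
p\to p\cos x+q\sin x,\qquad p'\to p'\cos x-q'\sin x .
\]
By (\ref{G}), each change alone raises the contribution of the block to $B$ by $\kappa\sin^2x$. By (\ref{sigma}), the cross term is $-2(r^2+m\delta^2)x^2+O(x^3)$. The total change is
\begin{equation}
-4m(s-t)^2x^2+O(x^3), \label{saddle}
\end{equation}
which is negative for $s\ne t$. A local minimum therefore consists of role blocks only. Every such strategy has $K=1$, the largest possible value, and so is a global minimum. Hence:

\begin{result}\label{r5}
For a fermionic state, the symmetric NE are the strategies (\ref{split}) with $(X_+,Z_+)$ a sum of blocks. The ESS are those without mixed blocks, and they are all pure. The local minima of $V$ coincide with the ESS of barrier $1/2$. They are the projectors $E$ that commute with $S$ and satisfy $E+\tilde E=1$. They never lead to a fight and have payoff $v/2$.
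\end{result}

For the two-qubit singlet, every projector of rank one is such an ESS.

\subsection{Asymmetric case}

Now let Alice and Bob belong to separate populations, and let $\psi$ be arbitrary.

\subsubsection{Case 1: the Hawk-Dove payoffs}

By (\ref{best}) a best reply is unique exactly when $G$ is invertible. So an NE is strict exactly when it has no mixed block.

A local minimum of $B$, as a function of both strategies, is an NE because $B$ is linear in each. It has no mixed block, since changing $X$ by $x|e\rangle\langle e|$ and $Y$ by $-x|e'\rangle\langle e'|$ would lower $B$ by $s^2x^2$. By (\ref{saddle}) it has no pair block with $s\ne t$. It is therefore a sum of role blocks, and all such sums attain the global minimum $B=-m$.

If the Schmidt coefficients are distinct, there are $2^n$ of these sums. They are isolated among the NE, since by Result \ref{r1} the function $B$ takes only finitely many values on the NE. The Lyapunov argument of Section 4.1.2 applies, with $B$ in place of $V$ and the sum of the two players' best reply gaps in place of $2\Gamma$. This gives:

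\begin{result}\label{r6}
In the asymmetric game the ESS are exactly the sums of role and pair blocks, and they are all pure. The local minima of $B$ are the sums of role blocks. If the Schmidt coefficients are distinct, these $2^n$ conventions are the only asymptotically stable points of the best response dynamics.
\end{result}

\subsubsection{Case 2: unequal payoffs}

Consider any $2\times2$ game with two strict NE, and label the actions so that these are $HD$ and $DH$. Let $(h_A,h_B)$ be the probabilities of $H$ in its mixed NE, and let $\pi_0$ now be the distribution of that NE. Put $m_A=h_A(1-h_A)$ and $m_B=h_B(1-h_B)$. With $X=E-h_A$ and $Y=F-h_B$, each player again minimizes $B(X,Y)$. The derivation of $N=N'$, of the invariance of its eigenspaces, and of $X=Z=0$ on $\HH_0$ is unchanged.

Restrict all operators to an eigenspace of $N$ with eigenvalue $-\mu<0$ and dimension $k$. There $X+h_A$ and $Z+h_B$ are projectors, say of ranks $k_A$ and $k_B$. The equations $SZS=-\mu X^{-1}$ and $SXS=-\mu Z^{-1}$ give
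\[
m_A\Tr(SZS)=-\mu[k_A-(1-h_A)k],\qquad m_B\Tr(SXS)=-\mu[k_B-(1-h_B)k],
\]
while $\Tr(XSZS)=-\mu k$. The operator $SZS$ has $k_A$ negative eigenvalues and $Z$ has $k-k_B$. Sylvester's law of inertia therefore gives $k_A+k_B=k$. Summing over the eigenspaces, we find
\[
m_B\langle X\otimes1\rangle+m_A\langle1\otimes Y\rangle+(1-h_A-h_B)B(X,Y)=0 .
\]
Expanding $\pi(HH)=\langle E\otimes F\rangle$ and $\pi(DD)=\langle(1-E)\otimes(1-F)\rangle$ shows that this is the identity
\begin{equation}
(1-h_A)(1-h_B)\,\pi(HH)=h_Ah_B\,\pi(DD). \label{ratio}
\end{equation}
So $\pi$ agrees with $\omega\pi_0$ on $HH$ and $DD$, for some $\omega\ge0$.

Alice does not gain by always playing Dove, so $(1-h_B)\pi(HH)\le h_B\pi(HD)$. This says that $\pi(HD)\ge\omega\pi_0(HD)$. In the same way $\pi(DH)\ge\omega\pi_0(DH)$. Thus $\pi$ is a mixture of $\pi_0$, $\pi_A$ and $\pi_B$. Conversely, any such mixture is obtained from at most three Schmidt vectors, on each of which the players use one of the classical NE. Hence:

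\begin{result}\label{r7}
In a $2\times2$ game with two strict NE, the equilibrium outcomes obtainable by local operations on finite-dimensional pure states form exactly the convex hull of the three classical NE outcomes.
\end{result}

The example of Deckelbaum \cite{deck} has $h_A=h_B=1/2$, $\pi(HH)=0$ and $\pi(DD)=1/3$, and is excluded by (\ref{ratio}).

\section{Summary}

Earlier ESS of the quantum Hawk-Dove game were found for two qubits and restricted sets of operations. We have solved the game of \cite{nawaz} for all pure states in finite dimension and all local operations. Every equilibrium is assembled from blocks of one or two Schmidt vectors. In the symmetric game entanglement always destroys the classical ESS and replaces it by ESS with a higher payoff and a uniform invasion barrier. Whether these are pure or mixed depends only on the parity of the Schmidt rank. For bosonic states the largest barrier belongs to the pairing of consecutive Schmidt vectors. For fermionic states, and in the asymmetric game, the minima of the potential are conventions without fights.

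The outcomes themselves are mixtures of classical equilibria, so a trusted mediator who assigned roles could reproduce them. What the initial state determines is which mixtures are stable. The purity of that state is essential, since with classical correlated signals outcomes outside the convex hull of the NE can be stable \cite{koch}. General mixed initial states, and protocols that apply a joint gate before the measurement as in \cite{eisert}, are not covered here.

\end{document}
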